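\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Approximating the fractional Brownian rough path]
{A short proof of an approximation theorem\\ for the fractional Brownian rough path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Millet and Sanz-Sol\'e proved that interpolating the Brownian motion in the Volterra
representation of a fractional Brownian motion yields an approximation of the first two
levels of its rough path in H\"older distance. We give an elementary proof. A single
estimate on areas of polygons constructs the L\'evy areas involved and bounds the second
order error by the first order one. For $H\in]\frac14,\half[$ it gives the optimal
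exponent of convergence.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a standard Brownian motion in $\mathbb{R}^d$ and let
$H\in]\frac14,\half[\,\cup\,]\half,1[$. We work with the continuous version of the
fractional Brownian motion
\[
W_t=\int_0^1K(t,u)\,dB_u,\qquad t\in[0,1].
\]
The kernel vanishes unless $0<u<t$, in which case
\begin{align}
K(t,u)&=c_H(t-u)^{H-\half}+u^{H-\half}F(t/u),\label{K}\\
F(z)&=c_H\Big(\half-H\Big)\int_0^{z-1}v^{H-\frac32}\big(1-(1+v)^{H-\half}\big)\,dv.\nonumber
\end{align}
The constant $c_H>0$ is chosen so that $E|W^i_t-W^i_s|^2=|t-s|^{2H}$. The reproducing
kernel Hilbert space $\cH$ of $W$ consists of the paths
$h=\int_0^1K(\cdot,u)\dot h_u\,du$ with $\dot h\in L^2([0,1];\mathbb{R}^d)$, and
$\|h\|_{\cH}=\|\dot h\|_{L^2}$ (see \cite{du}, Theorem 3.3).

Write $x_{s,t}=x_t-x_s$ for the increments of a path $x$, and $x^{[n]}$ for its linear
interpolation on $D_n=\{k2^{-n},\,0\le k\le2^n\}$. The first two levels of the rough path
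above $x$ are
\begin{equation}\label{lift}
x^{(1)}_{s,t}=x_{s,t},\qquad
x^{(2)}_{s,t}=\lim_{n\to\infty}\int_s^t x^{[n]}_{s,u}\otimes dx^{[n]}_u .
\end{equation}
This construction is carried out in \cite{cq} for $x=W$ and in \cite{ldp} for $x\in\cH$.
The limits that we need will be obtained again below.

In \cite{ms}, Millet and Sanz-Sol\'e introduced the $\cH$--valued random variables
\begin{equation}\label{Wm}
W(m)_t=\int_0^1K(t,u)\,dB^{[m]}_u=\int_0^1\big(\pi_mK(t,\cdot)\big)(u)\,dB_u,
\end{equation}
where $\pi_m$ is the orthogonal projection of $L^2([0,1])$ which averages over each cell
of the grid $D_m$. They proved that the rough paths ${\bf W(m)}$ above $W(m)$ converge to
the rough path ${\bf W}$ above $W$, in H\"older distance and up to the second level. Their
argument represents the second level by Skorohod integrals, estimates the resulting
singular integrals one by one, and ends with an extension of the Garsia--Rodemich--Rumsey
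lemma.

Two shorter routes are now available. The first uses the fact that the L\'evy area of
$W(m)$ is a conditional expectation of that of $W$; see \cite{friz} for Brownian motion and
\cite{fp,cv,fv} for fractional and more general Gaussian processes. One must first show
that the area of $W$ exists and has a H\"older norm in every $L^q$. This takes a covariance
estimate (in \cite{fv}, two-dimensional Young integration), hypercontractivity, and a
Kolmogorov type theorem for the second level. Martingale convergence, together with
compactness or interpolation, then gives the result, without a rate. The second route, due
to Gassiat and Klose \cite{gk}, does give rates. It combines the Poincar\'e inequality on
Wiener space with Young integration and a variation embedding of $\cH$, and again uses
hypercontractivity and the Kolmogorov criterion for rough paths. Both \cite{fv} and
\cite{gk} also treat the third level, which is not considered in \cite{ms} or here.

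This note proves the theorem of \cite{ms} with none of these tools. Apart from the
definitions above, we rely only on the classical Kolmogorov estimate for a real Gaussian
process. The second level is handled by Proposition \ref{p2}, which bounds the area between
a component of $W$ or $W(m)$ and \emph{any} independent path linearly in the H\"older norm
of that path. Taking for this path a component of $W-W(m)$ gives the convergence at once.

Several ingredients are known. Summing dyadic triangles goes back to L\'evy and is the
method of \cite{cq}. Freezing one component, so that the area becomes a Wiener integral, is
a standard device (see the Young--Wiener integral of \cite{fv}, or \cite{bg}). The negative
correlation of increments is exploited in \cite{fv}, and it is observed in \cite{gk} that
bounds on the Cameron--Martin space pass to projections at no cost. The simplification
comes from using polygons that end exactly at the times $s$ and $t$, and from taking the
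supremum over $s,t$ separately in each generation of triangles. Up to two small triangles,
that supremum is a finite maximum of conditionally Gaussian variables.

Section \ref{S2} contains the theorem and its proof. Three elementary lemmas, on $W$, $K$
and $\cH$, are proved in the Appendix. We denote by $\|\cdot\|_q$ the norm of
$L^q(\Omega)$ and by $\Delta_k^nx$ the increment of $x$ over the $k$-th cell of $D_n$. For a
function $G$ of two times we set
\[
[G]_\gamma=\sup_{0\le s<t\le1}\frac{|G_{s,t}|}{(t-s)^\gamma};
\]
for a path, this notation refers to its increments. Constants $C$ may depend on $d$, $H$,
$q$ and the exponents, but never on $m$, $n$, $s$ or $t$.

\section{Approximation result}\label{S2}

The distance used in \cite{ms} is
\[
\tilde d_p({\bf x},{\bf y})=\sup_{0\le s<t\le1}\ \sum_{i=1}^{\lfloor p\rfloor\wedge2}
\frac{|x^{(i)}_{s,t}-y^{(i)}_{s,t}|}{(t-s)^{i/p}}.
\]
When $p<2$ only the first level is present. The space $\cG_p$ of dyadic geometric rough
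paths is then the set of paths $x$ with $x_0=0$ and $[x-x^{[n]}]_{1/p}\to0$, with the norm
$[\,\cdot\,]_{1/p}$. Set $\kappa=H\wedge(1-H)$. We prove Theorem 2.1 of \cite{ms} in the
following quantitative form.

\begin{thm}\label{main}
Suppose that $pH>1$ and that either $H\in]\frac14,\half[$, $p\in]2,4[$, or
$H\in]\half,1[$, $p\in]1,2[$. For every $q\in[1,\infty[$ and
$0<\theta<\kappa\big(1-\frac1{pH}\big)$,
\begin{equation}\label{rate}
\big\|\tilde d_p({\bf W(m)},{\bf W})\big\|_q\le C2^{-m\theta},\qquad m\ge1.
\end{equation}
In particular, $\tilde d_p({\bf W(m)},{\bf W})\to0$ in $L^q(\Omega)$ and almost surely.
If $H>\half$ and $P^H$ is the law of $W$, then $(\cG_p,\cH,P^H)$ is an abstract Wiener
space.
\end{thm}

Bounding a maximum by a sum gives, for any random variables $\xi_1,\dots,\xi_N$,
\begin{equation}\label{max}
\big\|\max_k|\xi_k|\big\|_q\le N^{1/q}\max_k\|\xi_k\|_q.
\end{equation}
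We also recall Kolmogorov's estimate (\cite{ry}, Chapter I, Theorem 2.1). If $Z$ is a
continuous centered real Gaussian process and $0<\beta<\gamma\le1$, then
\begin{equation}\label{kolm}
\big\|[Z]_\beta\big\|_q\le C\sup_{s<t}\frac{\|Z_{s,t}\|_2}{(t-s)^\gamma}.
\end{equation}
It follows from $[Z]_\beta\le4\sum_{n\ge0}2^{n\beta}\max_k|\Delta_k^nZ|$ and \eqref{max},
with $q$ large.

We begin with the first level. Put $R(m)=W-W(m)$.

\begin{prop}\label{p1}
For $\beta\in]0,H[$, $0<\theta<\kappa(1-\frac\beta H)$ and $q\in[1,\infty[$,
\[
\big\|[W]_\beta\big\|_q+\big\|[W(m)]_\beta\big\|_q\le C,\qquad
\big\|[R(m)]_\beta\big\|_q\le C2^{-m\theta}.
\]
\end{prop}

\begin{proof}
Since $\pi_m$ and $I-\pi_m$ are contractions, \eqref{Wm} shows that $\|W(m)^i_{s,t}\|_2$
and $\|R(m)^i_{s,t}\|_2$ are at most $\|W^i_{s,t}\|_2=(t-s)^H$. By Lemma \ref{kernel}, also
$\|R(m)^i_{s,t}\|_2\le C2^{-m\kappa}$. Define $\gamma\in]\beta,H[$ by
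$\theta=\kappa(1-\frac\gamma H)$. A weighted geometric mean of the two bounds gives
$\|R(m)^i_{s,t}\|_2\le C2^{-m\theta}(t-s)^\gamma$. Now apply \eqref{kolm}.
\end{proof}

We turn to the second level. Let $z=(x,y)$ be a continuous planar path and let $s<t$. List
the points of $\{s,t\}\cup(D_n\cap\,]s,t[)$ as $u_0<\dots<u_L$, put $u_{L+1}=u_0$, and set
\[
A^n_{s,t}(x,y)=\half\sum_{k=0}^{L}\det(z_{u_k},z_{u_{k+1}}).
\]
This is the signed area of the closed polygon with vertices $z_{u_k}$. It is bilinear and
antisymmetric in $(x,y)$, continuous in $(s,t)$, and $A^0=0$. Integrating along each side,
we find
\[
\int_s^tx^{[n]}_{s,u}\,dy^{[n]}_u
=\half x^{[n]}_{s,t}\,y^{[n]}_{s,t}+A^n_{s,t}(x^{[n]},y^{[n]}).
\]
The sums $A^n_{s,t}(x^{[n]},y^{[n]})$ and $A^n_{s,t}(x,y)$ differ only in the terms
involving $s$ or $t$. There are at most three such terms, so the difference tends to $0$ by
uniform continuity. Hence, whenever $A_{s,t}(x,y)=\lim_nA^n_{s,t}(x,y)$ exists,
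\begin{equation}\label{area}
\lim_{n\to\infty}\int_s^tx^{[n]}_{s,u}\,dy^{[n]}_u=\half x_{s,t}\,y_{s,t}+A_{s,t}(x,y).
\end{equation}

\begin{prop}\label{p2}
Let $\frac14\le\alpha<\beta<H<\half$, and let $Y$ be a component of $W$ or of $W(m)$. Let
$X$ be a continuous real process, independent of $Y$, such that $[X]_\beta$ has moments of
all orders. Then, almost surely, $A_{s,t}(X,Y)$ exists for all $s<t$. Moreover, for
$q\in[1,\infty[$,
\[
\big\|[A(X,Y)]_{2\alpha}\big\|_q\le C\big\|[X]_\beta\big\|_q,
\]
where $C$ depends neither on $X$ nor on $m$.
\end{prop}

\begin{proof}
We condition on $X$. By independence, it is enough to treat a deterministic path $X=x$,
and by linearity we may assume $[x]_\beta\le1$. We may then increase $q$, so that
$\frac1q<\beta-\alpha$. Write $A^n=A^n(x,Y)$, fix $n\ge1$ and put $\delta=2^{-n}$.

Inserting a time $u$ between two consecutive times $v<w$ adds to the area of the polygon
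that of a triangle,
\[
T(v,u,w)=\half\big(x_{v,u}Y_{u,w}-x_{u,w}Y_{v,u}\big).
\]
Therefore
\begin{equation}\label{triangles}
A^n_{s,t}-A^{n-1}_{s,t}=\sum_{u\in(D_n\setminus D_{n-1})\cap\,]s,t[}
T\big((u-\delta)\vee s,\;u,\;(u+\delta)\wedge t\big).
\end{equation}
For at most two of these $u$, the interval $[u-\delta,u+\delta]$ is not contained in
$[s,t]$. Each of the corresponding terms is bounded in absolute value by
\[
[Y]_\beta\,\big(\delta\wedge(t-s)\big)^{2\beta}
\le[Y]_\beta\,\delta^{2(\beta-\alpha)}(t-s)^{2\alpha}.
\]
The remaining terms, if there are any, add up to $S_{a,b}=A^n_{a,b}-A^{n-1}_{a,b}$, where
$a<b$ are the first and last points of $D_{n-1}\cap[s,t]$. Since $b-a\le t-s$,
\begin{equation}\label{finite}
[A^n-A^{n-1}]_{2\alpha}\le2[Y]_\beta\,\delta^{2(\beta-\alpha)}
+\max_{\substack{a,b\in D_{n-1}\\ a<b}}\frac{|S_{a,b}|}{(b-a)^{2\alpha}}.
\end{equation}

By \eqref{triangles}, $S_{a,b}$ is a linear combination of $N=(b-a)/\delta$ distinct
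increments $\Delta^n_kY$, with coefficients bounded by $\half\delta^\beta$. It is thus a
centered Gaussian variable. Lemma \ref{cov} and the inequalities $\beta<H$, $4\alpha\ge1$
give
\[
\|S_{a,b}\|_2\le\delta^{H+\beta}N^{\half}\le\delta^{2\beta}N^{2\alpha}
=\delta^{2(\beta-\alpha)}(b-a)^{2\alpha}.
\]
The maximum in \eqref{finite} is over at most $4^n$ pairs. Hence \eqref{max} and
Proposition \ref{p1} imply
\[
\big\|[A^n-A^{n-1}]_{2\alpha}\big\|_q\le C\,2^{-2n(\beta-\alpha-\frac1q)}.
\]
So $\sum_{n\ge1}[A^n-A^{n-1}]_{2\alpha}$ has $L^q$ norm at most $C$, and in particular is
almost surely finite. As $A^0=0$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\alpha=\frac1p$ and choose $\beta\in]\alpha,H[$ with
$\theta<\kappa(1-\frac\beta H)$. Since $[R(m)]_\alpha\le[R(m)]_\beta$, Proposition \ref{p1}
bounds the first level. This proves \eqref{rate} for $H>\half$.

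Let $H<\half$. For $i\ne j$, the pairs $(W^i,W(m)^i)$ and $(W^j,W(m)^j)$ are independent,
so Proposition \ref{p2} shows that all the areas below, and those of $W$ and $W(m)$, exist.
By \eqref{lift}, \eqref{area}, bilinearity and antisymmetry,
\begin{align*}
W^{(2),ij}_{s,t}-W(m)^{(2),ij}_{s,t}
&=\half\Big(R(m)^i_{s,t}\,W^j_{s,t}+R(m)^j_{s,t}\,W(m)^i_{s,t}\Big)\\
&\quad+A_{s,t}\big(R(m)^i,W^j\big)-A_{s,t}\big(R(m)^j,W(m)^i\big).
\end{align*}
For $i=j$ the same identity holds without the second line, because $A^n(x,x)=0$. We apply
Schwarz's inequality to the products and Proposition \ref{p2} to the areas. With
Proposition \ref{p1}, this yields
\[
\big\|[W^{(2)}-W(m)^{(2)}]_{2\alpha}\big\|_q
\le C\big\|[R(m)]_\beta\big\|_{2q}\le C2^{-m\theta}.
\]
Thus \eqref{rate} holds in both cases. It implies
$E\sum_m\tilde d_p({\bf W(m)},{\bf W})<\infty$, whence the almost sure convergence.

Finally, let $H>\half$. By Lemma \ref{dense}, $\cH$ is continuously and densely embedded in
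the separable Banach space $\cG_p$. The process $W$ is a $\cG_p$--valued random variable,
being the almost sure limit in norm of the finite-dimensional random vectors $W(m)\in\cH$.
Let $\ell\in\cG_p^*$, and let $h\in\cH$ represent its restriction to $\cH$. Then
\[
\ell(W)=\lim_m\ell(W(m))=\lim_m\int_0^1\pi_m\dot h\cdot dB=\int_0^1\dot h\cdot dB,
\]
with limits in probability. Hence $\ell(W)$ is a centered Gaussian variable with variance
$\|h\|_\cH^2$, so that $(\cG_p,\cH,P^H)$ is an abstract Wiener space.
\end{proof}

\noindent{\bf Remark:} For $H<\half$, \eqref{rate} holds for all $\theta<H-\frac1p$, and it
fails for $\theta>H-\frac1p$. Indeed, $K$ is homogeneous of degree $H-\half$, so that
$\|R(m)^i_{0,2^{-m}}\|_2=c\,2^{-mH}$ with $c=\|(I-\pi_0)K(1,\cdot)\|_{L^2}>0$.

\section{Appendix}

The first lemma says that, for upper bounds, increments over a uniform grid can be treated
as if they were independent.

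\begin{lemma}\label{cov}
Let $H<\half$, let $Y$ be a component of $W$ or of $W(m)$, and put $\delta=2^{-n}$. For all
real numbers $c_1,\dots,c_{2^n}$,
\[
E\Big|\sum_kc_k\Delta_k^nY\Big|^2\le2\delta^{2H}\sum_kc_k^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{Wm}, replacing $W^i$ by $W(m)^i$ applies $\pi_m$ to the integrand of a Wiener
integral, which cannot increase its variance. So let $Y=W^i$ and
$r_{kl}=E(\Delta_k^nY\Delta_l^nY)$. For $j=|k-l|\ge1$, concavity gives
\[
r_{kl}=\half\delta^{2H}\big((j+1)^{2H}+(j-1)^{2H}-2j^{2H}\big)\le0 .
\]
On the other hand, $\sum_lr_{kl}=E(Y_1\Delta^n_kY)\ge0$, because
$E(Y_1Y_t)=\half(1+t^{2H}-(1-t)^{2H})$ increases with $t$. Hence
$\sum_l|r_{kl}|\le2r_{kk}=2\delta^{2H}$, and we conclude with
$|c_kc_l|\le\half(c_k^2+c_l^2)$.
\end{proof}

The approximation of the kernel needs only its monotonicity and its size.

\begin{lemma}\label{kernel}
For all $t\in[0,1]$, we have $\|(I-\pi_m)K(t,\cdot)\|_{L^2}\le C2^{-m\kappa}$.
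\end{lemma}

\begin{proof}
Put $\delta=2^{-m}$. Suppose that $f\ge0$ is monotone on $]0,t[$, vanishes elsewhere, and
is bounded by one of the two functions $u^{\kappa-\half}$, $(t-u)^{\kappa-\half}$. Its
truncation $g=f\wedge\delta^{\kappa-\half}$ satisfies
$\|f-g\|_{L^2}^2\le\int_0^\delta u^{2\kappa-1}du=C\delta^{2\kappa}$. By monotonicity, the
oscillations $o_k$ of $g$ on the cells of $D_m$ add up to at most
$2\delta^{\kappa-\half}$. Thus
$\|g-\pi_mg\|^2_{L^2}\le\delta\sum_ko_k^2\le4\delta^{2\kappa}$, and
\[
\|f-\pi_mf\|_{L^2}\le\|f-g\|_{L^2}+\|g-\pi_mg\|_{L^2}\le C\delta^\kappa .
\]

If $H<\half$, the integrand defining $F$ is positive and integrable on $]0,\infty[$, so $F$
is nonnegative, increasing and bounded. Each of the two terms of \eqref{K} is then such a
function $f$, up to a factor independent of $t$. If $H>\half$, the substitution $r=uv$
turns \eqref{K} into
\begin{equation}\label{Kbig}
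K(t,u)=c_H\Big(H-\half\Big)\int_0^{t-u}r^{H-\frac32}\Big(1+\frac ru\Big)^{H-\half}dr .
\end{equation}
This is positive and decreasing in $u\in]0,t[$. Since $1+\frac ru\le\frac1u$, it is at most
$c_Hu^{\half-H}=c_Hu^{\kappa-\half}$, and the same bound applies.
\end{proof}

\noindent{\bf Remark:} For $H>\half$, Lemma 3.2(3) in the arXiv version of \cite{ms} states
this estimate with any exponent below $\frac1{2H+1}$, a number larger than $1-H$. However,
$1-H$ cannot be improved. By \eqref{Kbig}, $\delta^{H-\half}K(1,\delta u)$ tends in
$L^2([0,1])$ to the nonconstant function $\half c_Hu^{\half-H}$ as $\delta\to0$, so the
first cell alone produces an error of order $\delta^{1-H}$. This does not affect the theorem
of \cite{ms}, for which any positive exponent suffices.
\smallskip

The last lemma is used only for the assertion on the abstract Wiener space.

\begin{lemma}\label{dense}
Let $H>\half$ and $p\in]\frac1H,2[$. Then $\cG_p$ is a separable Banach space, in which
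$\cH$ is continuously and densely embedded.
\end{lemma}

\begin{proof}
Put $\alpha=\frac1p$ and $\delta=2^{-n}$. For $\beta\in[\alpha,1]$,
\begin{equation}\label{interp}
[x-x^{[n]}]_\alpha\le2\delta^{\beta-\alpha}[x]_\beta .
\end{equation}
Indeed, for $t-s\ge\delta$ we use $\sup|x-x^{[n]}|\le[x]_\beta\delta^\beta$, and for
$t-s\le\delta$ we use that the slopes of $x^{[n]}$ are at most $[x]_\beta\delta^{\beta-1}$.

With $\beta=\alpha$, \eqref{interp} shows that $\cG_p$ is the closure, in the
$\alpha$--H\"older space, of the dyadic piecewise linear paths starting at $0$. It is
therefore a separable Banach space. For $h\in\cH$, Schwarz's inequality gives
$[h]_\alpha\le[h]_H\le\|h\|_\cH$. So \eqref{interp} with $\beta=H$ yields the continuous
embedding.

For each integer $k\ge1$, the function $u^{k-H-\half}$ is square integrable. As $K$ is
positive on $\{0<u<t\}$ and homogeneous of degree $H-\half$, the integral
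$\int_0^tK(t,u)u^{k-H-\half}du$ is a positive multiple of $t^k$. Thus $\cH$ contains all
polynomial paths starting at $0$. These approximate every piecewise linear path starting at
$0$, since polynomials are dense in $L^{1/(1-\alpha)}$ and
$[x]_\alpha\le\|x'\|_{L^{1/(1-\alpha)}}$ by H\"older's inequality.
\end{proof}

\end{document}
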